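\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\calL{\mathcal L}
\def\e{\varepsilon}
\def\D{\Delta}
\def\Zhat{\widehat Z}
\DeclareMathOperator{\se}{s.e.}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Algebraic knots and the Gukov--Manolescu conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gukov and Manolescu conjectured that every knot has a two-variable series
whose limit at $q=1$ is the inverse Alexander polynomial, and whose Laplace
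transforms are the $\Zhat$-invariants of the Dehn surgeries on the knot.

We show that for a connected sum of algebraic knots such a series exists if
and only if the Alexander polynomial has no repeated root. The conjectures
therefore fail for the granny knot and for infinitely many prime knots,
however the series is defined. When the roots are simple, we prove that the
series given by plumbing is asymptotic, to all orders, to the
Melvin--Morton--Rozansky expansion.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}
\label{sec.intro}

\subsection{The Gukov--Manolescu conjectures}
\label{sub.conj}

The conjectures of~\cite{GM} connect the colored Jones polynomial of a knot
$K\subset S^3$ with the $q$-series $\Zhat$ that Gukov, Pei, Putrov and
Vafa~\cite{GPPV} attach to closed 3-manifolds. The connection is made by a
series $F_K(x,q)$, which should be computable from either side. Our purpose
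is to decide when the two sides are compatible, in the setting of negative
definite plumbings, where $\Zhat$ has a mathematical definition.

We use the conventions of~\cite{GM}. Thus $J_{K,n}(q)$ is the colored Jones
polynomial in dimension $n$, equal to $1$ for the unknot. The right-handed
trefoil has $J_{K,2}=q^{-1}+q^{-3}-q^{-4}$. The Alexander polynomial $\D_K(x)$
is symmetric, with $\D_K(1)=1$. Put $z=x^{1/2}$ and $\{z\}=z-z^{-1}$.
By a theorem of Rozansky~\cite{Ro}, there are rational functions $R_j(x)$,
with $R_0=1/\D_K$ and with powers of $\D_K$ as denominators, such that
$J_{K,n}(e^\hbar)=\sum_j R_j(e^{n\hbar})\hbar^j$ as power series in $\hbar$.
We call
$$
\Phi_K(z)=\{z\}\sum_{j\geq 0}R_j(z^2)\,\hbar^j\in\BQ(z)[[\hbar]]
$$
the \emph{Melvin--Morton--Rozansky (MMR) expansion} of $K$. The
\emph{symmetric expansion} $\se(R)$ of a rational function is the average of
its Laurent expansions at $0$ and at $\infty$.

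By a \emph{series} we mean a formal sum $F=\sum_{m \text{ odd}}f_m(q)z^m$,
infinite in both directions, with $f_m\in\BC((q^{1/N}))$ for some fixed $N$.
Its \emph{Laplace transforms} are
\begin{equation}
\label{eq.laplace}
\calL_n(F)=\sum_m f_m(q)\,(q^{m/2}-q^{-m/2})\,q^{nm^2/4},\qquad n\geq 1.
\end{equation}
We say that $\calL_n(F)$ is \emph{defined} if the $q$-order of the $m$-th term
tends to infinity with $|m|$. We write $\doteq$ for equality up to a nonzero
constant and a rational power of $q$.

Conjecture~1.6 of~\cite{GM} asserts that $F_K=\{z\}f_K$, where
\begin{itemize}
\item[(A)] $f_K$ is annihilated by the quantum $A$-polynomial of $K$, a nonzero
linear $q$-difference operator with polynomial coefficients;
\item[(B)] $\lim_{q\to1}f_K=\se(1/\D_K(x))$.
\end{itemize}
We read (B) coefficient by coefficient, with $q\to1^-$ along the real axis.
It is the leading order of Conjecture~1.5 of~\cite{GM}, according to which
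$F_K$ resums $\Phi_K$. Conjecture~1.7 of~\cite{GM} is a Dehn surgery formula.
For the slope $-1/n$ it asserts that
\begin{itemize}
\item[(S$_n$)] $\Zhat(S^3_{-1/n}(K))\doteq\calL_n(F_K)$
\end{itemize}
whenever the right side is defined.

\subsection{Two constructions}
\label{sub.two}

There are two main ways to produce a candidate for $F_K$. The first starts
from a plumbing graph of the knot complement. It was introduced in~\cite{GM}
and refined by Akhmechet, Johnson and Park~\cite{AJP}, and it satisfies the
surgery formula~\cite[Thm.1.2]{GM}. The second starts from a braid and an
$R$-matrix. It was introduced by Park for positive braids~\cite{P1} and
extended to homogeneous braids~\cite{P2}, and it reproduces the MMR expansion.
The two agree for torus knots, by the explicit formula
of~\cite[Thm.1.3]{GM}. The expectation that a single series has both
properties is the basis of the computations of $\Zhat$ by surgery on a knot;
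see for instance~\cite{P3,fk}. Plumbing formulas for $\Zhat$ have been
expressed through splice diagrams by Gukov, Katzarkov and
Svoboda~\cite{GKS}, and we use the same description below.

The conjectures do not prescribe a construction, and they allow the
coefficients of $F_K$ to be infinite series in $q$. A disagreement between
the two constructions would therefore not refute them. We will exclude all
series at once.

\subsection{Algebraic knots}
\label{sub.alg}

For coprime $r,s\geq2$, let $K_{r,s}$ be the cable of $K$ that runs $s$ times
along the longitude and $r$ times along the meridian. Then
\begin{equation}
\label{eq.alex}
\D_{K_{r,s}}(x)=\D_{T(r,s)}(x)\,\D_K(x^s),\qquad
\frac{\{z\}}{\D_{T(r,s)}(z^2)}=\frac{\{z^r\}\{z^s\}}{\{z^{rs}\}}.
\end{equation}
An \emph{algebraic knot} is the link of an irreducible singular plane curve
germ. It is obtained from the unknot by $g\geq1$ cablings $(r_j,s_j)$ with
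\begin{equation}
\label{eq.puiseux}
r_{j+1}/s_{j+1}>r_js_j\qquad(1\leq j<g);
\end{equation}
see~\cite{EN}. If $K$ is a connected sum of one or more algebraic knots, then
the manifolds $S^3_{-1/n}(K)$ are negative definite plumbings, so the left
side of (S$_n$) is unambiguous. In Section~\ref{sec.plumb} we recall the
\emph{plumbing series}
$$
P_K=\sum_m p_m(q)z^m
$$
of such a knot. It satisfies (S$_n$) for every $n\geq2$, and its coefficients
converge for $0<q<1$.

\subsection{Our results}
\label{sub.results}

The behavior of $P_K$ at $q=1$ is decided by the roots of $\D_K$.

\begin{theorem}
\label{thm.1}
Let $K$ be a connected sum of algebraic knots.
\begin{itemize}
\item[(a)] Suppose that all roots of $\D_K$ are simple. As $\hbar\to0^-$ with
$q=e^\hbar$, each coefficient of $P_K/\{z\}$ has an asymptotic expansion in
powers of $\hbar$, equal to the corresponding coefficient of
$\se(\Phi_K/\{z\})$. In particular, (B) holds for $P_K$.
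\item[(b)] Suppose that $\D_K$ has a repeated root. Then for some $m$,
$$
\limsup_{q\to1^-}\,(1-q)^{1/2}\,|p_m(q)|>0 .
$$
In particular, (B) fails for $P_K$.
\end{itemize}
\end{theorem}

The surgery formula leaves no room for a different series.

\begin{theorem}
\label{thm.2}
Let $K$ be a connected sum of algebraic knots, and let $F$ be a series. If
$\calL_n(F)$ is defined and satisfies (S$_n$) for infinitely many $n$, then
$F(z)-F(z^{-1})\doteq P_K(z)$.
\end{theorem}

\begin{corollary}
\label{cor.false}
Let $K$ be a connected sum of algebraic knots. A series that satisfies (B),
and satisfies (S$_n$) for infinitely many $n$, exists if and only if $\D_K$
has no repeated root. If $\D_K$ has a repeated root, then no series satisfies
both Conjecture~1.6 and Conjecture~1.7 of~\cite{GM}.
\end{corollary}

\begin{remark}
\label{rem.examples}
The smallest counterexample is the granny knot $T(2,3)\#T(2,3)$. In that case
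Theorem~\ref{thm.1}(b) is visible in a single coefficient; see
Equation~\eqref{eq.granny}. For prime counterexamples, take the
$(6k,5)$-cable of $T(2,3)$, with $k\geq6$ not divisible by $5$. It is
algebraic, and the 30th cyclotomic polynomial divides both factors of its
Alexander polynomial in~\eqref{eq.alex}. On the other hand,
Theorem~\ref{thm.1}(a) applies to $T(2,3)\#T(2,5)$ and to the $(13,2)$-cable
of $T(2,3)$.
\end{remark}

\begin{remark}
\label{rem.own}
By Theorem~\ref{thm.2} and~\cite[Thm.1.2]{GM}, the series that~\cite{GM}
constructs from a plumbing graph of $K$ agrees with $P_K$ up to a monomial.
So Conjecture~1.6 by itself is false for that series.
\end{remark}

\begin{remark}
\label{rem.scope}
Theorem~\ref{thm.1}(a) proves Conjecture~1.5 of~\cite{GM} for $P_K$ in the
sense of asymptotic expansions. We do not prove Borel summability or
property~(A) in that case. The disproof in Corollary~\ref{cor.false} does not
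depend on either.
\end{remark}

\section{The plumbing series of algebraic knots}
\label{sec.plumb}

\subsection{A lattice sum}
\label{sub.lattice}

Define $c_d(j)$ by $\sum_jc_d(j)y^j=\se(\{y\}^{2-d})$. Let $Y$ be an integer
homology sphere plumbed along a negative definite tree with matrix $M$. Then
\begin{equation}
\label{eq.zhat}
\Zhat(Y)\doteq\sum_{\ell}\ \prod_v c_{\deg v}(\ell_v)\ q^{-\ell^TM^{-1}\ell/4},
\end{equation}
where $\ell$ runs over the integer vectors indexed by the vertices. This is
the principal value formula of~\cite{GPPV}, and it does not depend on the
choice of tree~\cite[Sec.4]{GM}. A nonzero term has $\ell_v=0$ at each vertex
of degree 2 and $\ell_v=\pm1$ at each leaf.

Let $K$ be an algebraic knot with cabling pairs $(r_j,s_j)$, and let $K^{(j)}$
be the knot reached after $j$ cablings. Let $\Gamma$ be its minimal embedded
resolution graph, with matrix $M_\Gamma$, and put $A=-M_\Gamma^{-1}$. We count
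the arrow of $\Gamma$ in the degree of the vertex that carries it. We need the
following standard facts~\cite{EN}.
\begin{itemize}
\item The graph $\Gamma$ blows down to the empty graph, so $A$ is positive
definite and unimodular.
\item The vertices of degree different from 2 are the leaves $b_0,\dots,b_g$
and the vertices $a_1,\dots,a_g$ of degree 3. The arrow is at $a_g$.
\item Associate to $b_0$ a meridian of the unknot $K^{(0)}$. For $j\geq1$,
associate to $b_j$ the knot $K^{(j-1)}$, and to $a_j$ a parallel copy of
$K^{(j)}$ on its cabling torus. The entries of $A$ at distinct vertices among
these are the linking numbers of the associated knots, and
$A_{a_ja_j}=r_js_j$. The column $u$ of $A$ at $a_g$ records the linking
numbers with $K$.
\end{itemize}
Up to a monomial, which is fixed in Lemma~\ref{lem.cable}, the plumbing series
is
\begin{equation}
\label{eq.P}
P_K\doteq\sum_\ell\ \prod_{v\in\Gamma}c_{\deg v}(\ell_v)\
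q^{\ell^TA\ell/4}\,z^{u\cdot\ell}.
\end{equation}
The coefficient of each power of $q$ is a Laurent polynomial in $z$. It changes
sign under $z\mapsto z^{-1}$, so it is divisible by $\{z\}$. We may therefore
set
\begin{equation}
\label{eq.sum}
P_{K_1\#\cdots\#K_k}=\{z\}^{1-k}P_{K_1}\cdots P_{K_k}.
\end{equation}
These sums converge absolutely for $0<q<1$ and $|z|=1$, and they define smooth
functions of $z$.

The next lemma is a case of~\cite[Thm.1.2]{GM}. We include the short proof so
that connected sums are covered explicitly.

\begin{lemma}
\label{lem.surgery}
If $K=K_1\#\cdots\#K_k$ is a sum of algebraic knots and $n\geq2$, then
$S^3_{-1/n}(K)$ is a negative definite plumbing and
$\Zhat(S^3_{-1/n}(K))\doteq\calL_n(P_K)$.
\end{lemma}

\begin{proof}
Let $A$ be the direct sum of the matrices of the $K_i$, let $e$ be the
indicator vector of the $k$ vertices with arrows, and put $u=Ae$. Join these
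$k$ vertices to a new vertex $w_0$ of weight $-1-e^TAe$. Attach to $w_0$ a
chain $w_1,\dots,w_{n-1}$ of vertices of weight $-2$. Blowing down the
resolution graphs turns $w_0$ into the knot $K$ with framing $-1$, and the
chain changes this framing to $-1/n$. (This is the usual graph;
compare~\cite{NR}.)

Let $M$ be the matrix of the whole tree. The Schur complement of $A^{-1}$ in
$-M$ is the tridiagonal matrix $S$ with diagonal $(1,2,\dots,2)$ and
off-diagonal entries $-1$. It is positive definite, with
$(S^{-1})_{ij}=n-\max(i,j)$ for $0\leq i,j<n$. So $M$ is negative definite.

Consider a nonzero term of~\eqref{eq.zhat}. Let $\ell'$ be its restriction to
the resolution graphs, let $\ell_0$ be its value at $w_0$, and let $\eta=\pm1$
be its value at $w_{n-1}$. With $m=\ell_0+u\cdot\ell'$, block inversion gives
$$
-\ell^TM^{-1}\ell=\ell'^TA\ell'+nm^2+2m\eta+1 .
$$
The vertex $w_0$ has degree $k+1$, so the sum over $\ell_0$ and $\ell'$ with
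$m$ fixed gives the coefficient of $z^m$ in~\eqref{eq.sum}. Since
$c_1(\eta)=\eta$, the sum over $\eta$ and $m$ gives~\eqref{eq.laplace}.
\end{proof}

\subsection{The cabling formula}
\label{sub.cable}

Put $\Psi_s(y)=\{y\}/\{y^s\}$ and $\se(\Psi_s)=\sum_v\psi_s(v)y^v$. For the
unknot $U$, put $P_U=\{z\}$.

\begin{lemma}
\label{lem.cable}
Let $K_{r,s}$ be an algebraic knot, and write $P_K=\sum_mp_mz^m$. With a
suitable monomial in~\eqref{eq.P}, which we adopt from now on,
\begin{equation}
\label{eq.cable}
P_{K_{r,s}}=q^{(rs-r/s)/4}\sum_{m,v}\psi_s(v)\,p_m(q)\,
q^{\frac{rv^2}{4s}+\frac{mv}{2}}\,z^{sm+rv}.
\end{equation}
\end{lemma}

\begin{proof}
The diagonal entries of $A$ at the leaves contribute a constant to the
exponent in~\eqref{eq.P}, so we discard them. The cabling adds a vertex $a$ of
degree 3 and a leaf $b$. Call their variables $t$ and $\eta=\pm1$, and put
$v=st+\eta$. Let $m$ be the exponent of $z$ in the sum for $K$.

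The linking numbers among the old knots do not change. An old knot that links
$K$ with number $\lambda$ links $b$ with number $\lambda$, and it links $a$
and $K_{r,s}$ with number $s\lambda$. Also $A_{aa}=rs$ and $A_{ab}=r$. So the
new exponent of $z$ is $sm+rv$, and the quadratic form increases by
$$
2mv+rst^2+2rt\eta=2mv+\frac rs\,(v^2-1).
$$
Finally, $\sum_{st+\eta=v}c_3(t)c_1(\eta)=\psi_s(v)$.
\end{proof}

For the trefoil, Equation~\eqref{eq.cable} gives
\begin{equation}
\label{eq.trefoil}
P_{T(2,3)}=-\frac12\sum_{m>0}\Big(\frac{12}{m}\Big)\,
q^{(m^2+23)/24}\,(z^m-z^{-m}),
\end{equation}
in agreement with~\cite[Thm.1.3]{GM}. For the granny knot, the constant term
of the identity $\{z\}P_{K\#K}=P_K^2$ is a sum of squares, and we obtain
\begin{equation}
\label{eq.granny}
p_1(q)=\frac14\sum_{m>0,\ \gcd(m,6)=1}q^{(m^2+23)/12}
\ \sim\ \sqrt{\frac{\pi}{48\,(1-q)}}\qquad(q\to1^-).
\end{equation}
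Property (B) would require this coefficient to tend to $0$.

\subsection{The heat operator}
\label{sub.heat}

Put $z=e^{i\theta}$ and $q=e^\hbar$, with $\hbar=-\e^2$. Define
$$
H_\tau(z^m)=q^{\tau m^2/4}z^m,\qquad\text{that is,}\qquad
H_\tau=\exp\big(\tfrac14\tau\hbar\,(z\partial_z)^2\big).
$$
For $\tau>0$, this operator acts on periodic distributions as convolution with
$\e^{-1}\gamma(\theta/\e)$, where $\gamma(t)=(\pi\tau)^{-1/2}e^{-t^2/\tau}$.
Gaussian averages of this kind are familiar for torus knots~\cite{KT}.

Let $R$ be a rational function whose poles in $\BC^*$ lie on the unit circle.
Let $\langle R\rangle$ be the average of its boundary values from inside and
outside the circle. This is the distribution with Fourier series $\se(R)$. At
a simple pole it is the Cauchy principal value.

The identity
$\frac{rv^2}{4s}+\frac{mv}{2}=\frac{(sm+rv)^2}{4rs}-\frac{sm^2}{4r}$
turns~\eqref{eq.cable} into
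\begin{equation}
\label{eq.heat}
P_{K_{r,s}}=q^{(rs-r/s)/4}\,H_{1/(rs)}
\Big[\langle\Psi_s(z^r)\rangle\cdot(H_{-s/r}P_K)(z^s)\Big].
\end{equation}
The operator $H_{-s/r}$ runs the heat equation backwards, but
inequality~\eqref{eq.puiseux} lets us absorb it into the previous step. Put
$T_{r,s}=\{z\}/\D_{T(r,s)}(z^2)$. The poles of $T_{r,s}$ on the circle are
simple, and its only zeros there are $z=\pm1$. For $\tau>0$ and a smooth
function $w$ with $w(z^{-1})=w(z)$, define
$$
C_{r,s,\tau}(w)=\{z\}^{-1}H_\tau\big[\langle T_{r,s}\rangle\cdot w(z^s)\big].
$$
The function being divided is smooth and changes sign under
$z\mapsto z^{-1}$. So $C_{r,s,\tau}(w)$ is again smooth and symmetric.

\begin{lemma}
\label{lem.heat}
Let $K$ be an algebraic knot with cabling pairs $(r_j,s_j)$. Put
$$
\tau_j=\frac1{r_js_j}-\frac{s_{j+1}}{r_{j+1}}\quad(j<g),\qquad
\tau_g=\frac1{r_gs_g}.
$$
Then all $\tau_j$ are positive, and there is $d\in\BQ$ such that
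$$
P_K/\{z\}=q^d\,C_{r_g,s_g,\tau_g}\circ\cdots\circ C_{r_1,s_1,\tau_1}(1).
$$
\end{lemma}

\begin{proof}
Positivity is~\eqref{eq.puiseux}. The formula follows by induction
from~\eqref{eq.heat}. We use that $H_{-s/r}P_U=q^{-s/(4r)}\{z\}$, that
$H_{-s_{j+1}/r_{j+1}}H_{1/(r_js_j)}=H_{\tau_j}$, and that
$\Psi_s(z^r)\{z^s\}=T_{r,s}$.
\end{proof}

\section{Proof of Theorem \ref{thm.1}}
\label{sec.thm1}

By Lemma~\ref{lem.heat} and Equation~\eqref{eq.sum}, the function $P_K/\{z\}$
is built from the constant $1$ by products and by the operators
$C_{r,s,\tau}$. If every $H_\tau$ is replaced by the identity, the same steps
build $1/\D_K(z^2)$. There are two cases.

\begin{center}
\begin{tabular}{|c|c|} \hline
Case 1 & Case 2 \\ \hline
the poles of the factors never meet & two poles meet \\ \hline
\end{tabular}
\end{center}

In Case 1 we expand every step in powers of $\hbar$ and recognize the result
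as $\Phi_K$. In Case 2 we rescale near a pole and show that the limit has a
definite sign, which rules out cancellation. Throughout, $\e$ is small and
positive.

\subsection{The MMR expansion of a cable}
\label{sub.mmr}

The operators $H_\tau$ act on $\BQ(z)[[\hbar]]$ for all $\tau\in\BQ$. The MMR
expansion obeys the formal version of~\eqref{eq.heat}.

\begin{lemma}
\label{lem.mmr}
For every knot $K$,
$$
\Phi_{K_{r,s}}=q^{(rs-r/s)/4}\,H_{1/(rs)}
\Big[\Psi_s(z^r)\cdot(H_{-s/r}\Phi_K)(z^s)\Big].
$$
\end{lemma}

\begin{proof}
Put $\tilde J_{K,n}=\{q^{n/2}\}J_{K,n}=\Phi_K(q^{n/2})$, and
$\tilde J_{K,-n}=-\tilde J_{K,n}$. The cabling formula~\cite{Mo,V} reads
$$
\tilde J_{K_{r,s},n}=q^{-rs(n^2-1)/4}
\sum_{k=-(n-1)/2}^{(n-1)/2}q^{rk(sk+1)}\,\tilde J_{K,2sk+1}.
$$
The sums for $n+1$ and $n-1$ differ by the two terms $k=\pm n/2$. Hence
$X=\Phi_{K_{r,s}}$ satisfies
\begin{equation}
\label{eq.rec}
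z^{rs}X(q^{1/2}z)-z^{-rs}X(q^{-1/2}z)
=z^r\Phi_K(q^{1/2}z^s)-z^{-r}\Phi_K(q^{-1/2}z^s)
\end{equation}
at $z=q^{n/2}$ for all $n\geq2$. All coefficients are regular at $z=1$, so
\eqref{eq.rec} holds identically in $z$. Modulo $\hbar$ the left side is
$\{z^{rs}\}X$. Therefore \eqref{eq.rec} has at most one solution in
$\BQ(z)[[\hbar]]$.

Let $W$ be the expression in square brackets, so that
$\{z^{rs}\}W=\{z^r\}\,(H_{-s/r}\Phi_K)(z^s)$. Apply $H_{1/(rs)}$ to both
sides, using the identities
$$
H_\tau(z^aw)=q^{\tau a^2/4}z^a\,(H_\tau w)(q^{\tau a/2}z),\qquad
H_\tau\big(w(z^s)\big)=(H_{s^2\tau}w)(z^s).
$$
These are checked on monomials. The left side becomes $q^{rs/4}$ times the
left side of~\eqref{eq.rec}, with $X=H_{1/(rs)}W$. The right side becomes
$q^{r/(4s)}$ times the right side of~\eqref{eq.rec}. Uniqueness gives the
lemma.
\end{proof}

\subsection{Case 1: simple roots}
\label{sub.case1}

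Let $\Sigma$ be a finite subset of the circle. Call a family of distributions,
indexed by $\e$, \emph{bounded off} $\Sigma$ if it is bounded as a family of
distributions and is bounded in $C^\infty$ on each compact set disjoint from
$\Sigma$. Say that a family $w$ \emph{has expansion} $\sum_jR_j\hbar^j$ off
$\Sigma$ if the $R_j$ are rational functions whose poles in $\BC^*$ lie in
$\Sigma$, and if for every $N$ the family
$$
\hbar^{-N}\Big(w-\sum_{j<N}\langle R_j\rangle\hbar^j\Big)
$$
is bounded off $\Sigma$. Each of the following operations preserves this
property and acts on the expansion in the evident formal way.
\begin{enumerate}
\item Substituting $z^s$ for $z$, which replaces $\Sigma$ by its preimage.
\item Multiplying two families whose sets $\Sigma$ are disjoint. Near any
point one factor has a $C^\infty$ expansion, and
$\langle R\rangle\langle R'\rangle=\langle RR'\rangle$ when $R$ and $R'$ have
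no common pole on the circle.
\item Dividing by $\{z\}$, when $\pm1\notin\Sigma$ and the family vanishes
at $\pm1$.
\item Applying $H_\tau$ with $\tau>0$.
\end{enumerate}
For (4), put $D=\frac14\tau(z\partial_z)^2$ and use Taylor's formula
$$
H_\tau w=\sum_{j<N}\frac{\hbar^jD^jw}{j!}
+\frac{\hbar^N}{(N-1)!}\int_0^1(1-t)^{N-1}H_{t\tau}D^Nw\,dt .
$$
The operator $D$ commutes with $\langle\,\cdot\,\rangle$. The operators
$H_{t\tau}$ preserve boundedness off $\Sigma$, uniformly in $t$. Indeed, their
kernels are probability densities whose derivatives are uniformly bounded away
from the origin.

Now suppose that $\D_K$ has simple roots. At each cabling the two factors
in~\eqref{eq.alex} have no common root, and different summands of $K$ have
coprime Alexander polynomials. So every product that occurs in the
construction of $P_K/\{z\}$ is of type (2). It follows that $P_K/\{z\}$ has an
expansion off the zeros of $\D_K(z^2)$, obtained by performing
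\eqref{eq.heat} and~\eqref{eq.sum} formally. By Lemma~\ref{lem.mmr}, and
because $J_{K,n}$ is multiplicative under connected sum, this expansion is
$\Phi_K/\{z\}$. Taking Fourier coefficients proves Theorem~\ref{thm.1}(a).

\subsection{The profile at a pole}
\label{sub.profile}

In this subsection the roots of $\D_K$ may have any multiplicity.

\begin{definition}
\label{def.smooth}
Let $R$ be a rational function, regarded as a function of $\theta$. A family
of smooth functions $w_\e$ \emph{smooths} $R$ if the following two conditions
hold.
\begin{itemize}
\item[(i)] $w_\e\to R$ in $C^\infty$ on compact sets that avoid the poles
of $R$.
\item[(ii)] For each pole $\theta_0$, of order $\mu$, there are $c\in\BC^*$
and $B,\delta>0$ such that the functions
$g_\e(t)=c\,\e^\mu w_\e(\theta_0+\e t)$ satisfy
$$
|g_\e(t)|+|g_\e'(t)|\leq B(1+|t|)^{-\mu}\qquad(|t|\leq\delta/\e).
$$
Moreover they converge pointwise to a function $g$ for which $t^\mu g(t)$ is
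even, and positive for $t\neq0$.
\end{itemize}
We call $g$ the \emph{profile} at $\theta_0$.
\end{definition}

At a point where $R$ is finite and nonzero, condition (i) implies condition
(ii) with $\mu=0$ and $g=1$.

\begin{lemma}
\label{lem.profile}
If $K$ is a sum of algebraic knots, then $P_K/\{z\}$ smooths $1/\D_K(z^2)$.
\end{lemma}

\begin{proof}
The functions $1/\D_K(z^2)$ have no zeros on the circle. The property is
therefore preserved by products, which multiply the profiles, and by the
substitution $z\mapsto z^s$, which replaces $g(t)$ by $g(st)$. Powers of $q$
tend to $1$ and do not matter. It remains to treat the operators
$C_{r,s,\tau}$.

Suppose that $w_\e$ is symmetric and smooths $R=1/\D_K(z^2)$. Put
$$
G_\e=\langle T_{r,s}\rangle\cdot w_\e(z^s),\qquad
R'=T_{r,s}\cdot R(z^s)=\{z\}/\D_{K_{r,s}}(z^2).
$$
We claim that $H_\tau G_\e$ smooths $R'$. Granting this, division by $\{z\}$
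finishes the proof. Indeed, $H_\tau G_\e$ vanishes at $z=\pm1$, and these
points are not poles of $R'$.

The $C^1$ norm of $w_\e$ grows at most like a power of $1/\e$, and
$\langle T_{r,s}\rangle$ has order one. So the part of $G_\e$ lying at a fixed
positive distance from a point contributes $O(e^{-\kappa/\e^2})$, for some
$\kappa>0$, to each derivative of $H_\tau G_\e$ at that point. Away from the
poles of $R'$ we have $G_\e\to R'$ in $C^\infty$, so (i) follows.

Let $\theta_0$ be a pole of $R'$. Its order is $\mu=\mu_0+\nu$, where $\mu_0$
and $\nu\in\{0,1\}$ are the orders of the poles of $R(z^s)$ and $T_{r,s}$ at
$\theta_0$. Near $\theta_0$ write $T_{r,s}=a(\theta)(\theta-\theta_0)^{-\nu}$,
with $a(\theta_0)\neq0$. Let $\chi$ be a cutoff function with small support,
equal to $1$ near $\theta_0$. For a suitable $c\in\BC^*$, the functions
$$
h_\e(y)=c\,\e^{\mu_0}\,\big(\chi\,a\,w_\e(z^s)\big)(\theta_0+\e y),
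$$
extended by zero to $\BR$, satisfy $|h_\e|+|h_\e'|\leq B(1+|y|)^{-\mu_0}$.
They converge pointwise to a function $h$ for which $y^{\mu_0}h(y)$ is even,
and positive for $y\neq0$. For small $\delta$ and $|t|\leq\delta/\e$ we have
\begin{equation}
\label{eq.local}
c\,\e^\mu(H_\tau G_\e)(\theta_0+\e t)
=\mathrm{p.v.}\!\int_\BR\gamma(t-y)\,h_\e(y)\,\frac{dy}{y^\nu}
+O(e^{-\kappa/\e^2}).
\end{equation}
The $t$-derivative satisfies the same formula with $\gamma'$ in place of
$\gamma$.

We split the integral at $|y|=1$. The part with $|y|\geq1$ is
$O((1+|t|)^{-\mu})$, because
$$
(1+|y|)^{-\mu}\leq(1+|t|)^{-\mu}(1+|t-y|)^\mu .
$$
In the part with $|y|\leq1$, pair $y$ with $-y$, and use the mean value
theorem if $\nu=1$. The paired integrand is bounded by a constant times
$\max_{|y|\leq1}(|\gamma|+|\gamma'|)(t-y)$, which decays faster than any power
of $t$. The same estimates apply to the derivative. This proves the bound
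in~(ii).

These estimates also justify dominated convergence in~\eqref{eq.local}. The
function $h(y)y^{-\nu}$ has parity $(-1)^\mu$, so the limit is
$$
g(t)=\int_0^\infty\big(\gamma(t-y)+(-1)^\mu\gamma(t+y)\big)\,h(y)\,
\frac{dy}{y^\nu}.
$$
Thus $g(-t)=(-1)^\mu g(t)$. For $t,y>0$ we have $\gamma(t-y)>\gamma(t+y)$ and
$h(y)>0$, so $g(t)>0$. This proves (ii).
\end{proof}

\subsection{Case 2: a repeated root}
\label{sub.case2}

Let $z_0=e^{i\theta_0}$ be a zero of $\D_K(z^2)$ of order $\mu\geq2$. Consider
the Laurent polynomial $\varphi(z)=\D_K(z^2)/(z-z_0)^2$ and the integral
$$
I(\e)=\int_0^{2\pi}\varphi(z)\,P_K(z)\,d\theta .
$$
This is a fixed finite linear combination of the coefficients $p_m(q)$.

At each pole other than $z_0$, the order of vanishing of $\varphi$ equals the
order of the pole. By Lemma~\ref{lem.profile}, the integrand is therefore
uniformly bounded outside any neighborhood of $\theta_0$. Near $\theta_0$, the
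function $\varphi\cdot\{z\}$ vanishes to order exactly $\mu-2$. Substitute
$\theta=\theta_0+\e t$ there. The integrand of $\e I(\e)$ is then dominated by
a multiple of $(1+|t|)^{-2}$, and
$$
\lim_{\e\to0}\e\,I(\e)=c'\int_\BR t^{\mu-2}g(t)\,dt ,
$$
where $c'\neq0$ and $g$ is the profile at $\theta_0$. The integrand is
positive for $t\neq0$, so the limit is not zero. Since $\e^2\sim1-q$, this
proves Theorem~\ref{thm.1}(b). \qed

\section{Recovering a series from its surgeries}
\label{sec.rigid}

\subsection{Proof of Theorem \ref{thm.2}}
\label{sub.thm2}

For large $n$ the exponents $nm^2/4$ in~\eqref{eq.laplace} are far apart, so
the coefficients can be read off one at a time. The only difficulty is the
unknown monomial in (S$_n$), which depends on $n$.

Replacing $F$ by $\frac12(F(z)-F(z^{-1}))$ does not change its Laplace
transforms. So we may assume that $f_{-m}=-f_m$. By Lemma~\ref{lem.surgery},
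\begin{equation}
\label{eq.equal}
\calL_n(F)=c_nq^{d_n}\calL_n(P_K),\qquad c_n\neq0,
\end{equation}
for $n$ in an infinite set. All limits below are $q$-adic, with $n$ in this
set.

Let $m_0<m_1<\cdots$ be the positive indices with $f_m\neq0$, and let
$k_0<k_1<\cdots$ be those with $p_m\neq0$. The second list is infinite.
Otherwise Lemma~\ref{lem.profile} would make $\{z\}/\D_K(z^2)$ a limit, on an
arc, of Laurent polynomials of bounded degree. It would then be a Laurent
polynomial itself, which it is not. Write
$$
\calL_n(F)=\sum_ia_i\,q^{nm_i^2/4},\qquad
\calL_n(P_K)=\sum_ib_i\,q^{nk_i^2/4},
$$
with $a_i$ and $b_i$ nonzero and independent of $n$. Since $\calL_{n_0}(F)$ is
defined for some $n_0$, we have $\ord a_i\geq-n_0m_i^2/4-B$ for a constant
$B$. Hence, for each index $j$,
\begin{equation}
\label{eq.tail}
q^{-nm_j^2/4}\sum_{i\geq j}a_i\,q^{nm_i^2/4}\longrightarrow a_j
\qquad(n\to\infty).
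\end{equation}
The same holds for the $b_i$. In particular $\calL_n(P_K)\neq0$ for large $n$,
so $F\neq0$.

Apply~\eqref{eq.tail} with $j=0$ and compare the lowest terms
in~\eqref{eq.equal}. For large $n$, the monomial
$c_nq^{d_n+n(k_0^2-m_0^2)/4}$ is independent of $n$. After dividing $F$ by
this monomial we have
$$
\sum_ia_i\,q^{n(m_i^2-m_0^2)/4}=\sum_ib_i\,q^{n(k_i^2-k_0^2)/4}
$$
for infinitely many $n$.

We claim that $m_i^2-m_0^2=k_i^2-k_0^2$ and $a_i=b_i$ for all $i$. Assume this
for $i<j$ and cancel those terms. For large $n$, what remains on the right has
order $\ord b_j+n(k_j^2-k_0^2)/4$. So the left side has a term of index $j$,
and what remains there has order $\ord a_j+n(m_j^2-m_0^2)/4$. Equality for two
large values of $n$ gives $m_j^2-m_0^2=k_j^2-k_0^2$. Then~\eqref{eq.tail}
gives $a_j=b_j$, which proves the claim.

Thus $m_i^2-k_i^2$ is the same integer for infinitely many $i$. A nonzero
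integer is a difference of two squares in only finitely many ways, so
$m_i=k_i$ for all $i$. Now $a_i=b_i$ says that $f_{m_i}=p_{m_i}$. \qed

\subsection{Proof of Corollary \ref{cor.false}}
\label{sub.cor}

If $\D_K$ has simple roots, take $F=P_K$ and apply Lemma~\ref{lem.surgery} and
Theorem~\ref{thm.1}(a). Conversely, suppose that $F=\{z\}f$ satisfies (B), and
satisfies (S$_n$) for infinitely many $n$. Each coefficient of $F$ is a
difference of two coefficients of $f$, so it has a finite limit as $q\to1^-$.
By Theorem~\ref{thm.2}, the same is true of $P_K$. By
Theorem~\ref{thm.1}(b), the roots of $\D_K$ are simple.

For the last assertion, we must check that Conjecture~1.7 is not vacuous for a
series that satisfies (A). This is the elementary part of the quadratic growth
of degrees of $q$-holonomic sequences~\cite{Ga}. Write $f=\sum_m\phi_m(q)x^m$.
A nonzero $q$-difference equation for $f$ gives a recursion
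$$
\sum_{j=0}^d\alpha_j(q^m,q)\,\phi_{m+j}=0\qquad(m\in\BZ)
$$
with polynomial coefficients and $\alpha_0\alpha_d\neq0$. For large $|m|$, the
values $\alpha_0(q^m,q)$ and $\alpha_d(q^m,q)$ are nonzero, and every nonzero
$\alpha_j(q^m,q)$ has order $O(|m|)$. Solving the recursion in both directions
gives $\ord\phi_m\geq-B(1+m^2)$ for some constant $B$. So $\calL_n(F)$ is
defined for all large $n$, and Conjecture~1.7 asserts (S$_n$) for all those
$n$. \qed

\section{Symmetric versus one-sided expansion}
\label{sec.onesided}

The obstruction comes from taking a principal value at each vertex separately.
To see this, replace $\se$ by the expansion at $0$ in the definitions of $c_d$
and $\psi_s$, and expand $\{z\}^{1-k}$ at $0$ in~\eqref{eq.sum}. Call the
resulting series $P_K^+$ and $\Zhat^+$. The latter is computed on the tree of
Lemma~\ref{lem.surgery}.

\begin{theorem}
\label{thm.3}
Let $K$ be a sum of algebraic knots. The coefficients of $P_K^+$ are finite
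sums of powers of $q$. Setting $q=e^\hbar$ in $P_K^+$ gives the expansion of
$\Phi_K$ at $z=0$. For every $n\geq2$ we have
$\Zhat^+(S^3_{-1/n}(K))\doteq\calL_n(P_K^+)$.
\end{theorem}

\begin{proof}
In~\eqref{eq.cable} we now have $v>0$, and by induction $m$ is bounded below.
So each power of $z$ arises from finitely many terms, and the same is true
in~\eqref{eq.sum}. Expansion at $z=0$ commutes with the operations in
Lemma~\ref{lem.mmr}, which gives the second statement. The proofs of
Lemmas~\ref{lem.surgery} and~\ref{lem.cable} apply without change and give the
third.
\end{proof}

Sums of algebraic knots are closures of positive braids, and the second
statement of Theorem~\ref{thm.3} identifies
$\frac12(P_K^+(z)-P_K^+(z^{-1}))$ with the series of Park~\cite{P1}. For a
torus knot this series equals $P_K$. When $\D_K$ has a repeated root,
Corollary~\ref{cor.false} shows that it satisfies (S$_n$) for at most finitely
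many $n$. To keep property (B) together with a surgery formula for these
knots, one has to change the invariant of closed manifolds. By
Theorem~\ref{thm.3}, the one-sided sum $\Zhat^+$ is one such change.

\appendix

\section{Sample coefficients for the granny knot}
\label{sec.values}

The table lists the first coefficients of $P_K=\sum p_mz^m$ and
$P_K^+=\sum p_m^+z^m$ for $K=T(2,3)\#T(2,3)$. They are obtained from
Equations~\eqref{eq.sum} and~\eqref{eq.trefoil}. Property (B) would require
the last two columns to have the same limit at $q=1$.

{\small
\def\arraystretch{1.5}
\begin{center}
\begin{tabular}{|c|l|l|} \hline
$m$ & $4p_m(q)$ & $2p_m^+(q)$ \\ \hline
$1$ & $q^2+q^4+q^6+q^{12}+q^{16}+\cdots$ & $0$ \\ \hline
$3$ & $q^4+2q^5+q^6+q^{12}+2q^{14}+q^{16}+\cdots$ & $-2q^2$ \\ \hline
$5$ & $-2q^3+q^4+2q^5+q^6-2q^9+q^{12}+2q^{14}+q^{16}+\cdots$ & $-2q^2$
\\ \hline
\end{tabular}
\end{center}
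}

\end{document}
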